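\documentclass[12pt]{amsart}

\usepackage{times}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}

\title[Genus expansion of Kerov character polynomials]{Genus expansion of
Kerov character polynomials: a short proof of the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The normalized character of a symmetric group on a cycle of length $k$ is a
polynomial in the free cumulants of the Young diagram. Lassalle conjectured,
and Do\l\k{e}ga and \'Sniady proved, that the coefficients of its part of
genus $g$ are given, up to $\binom{k+1}{3}$ and explicit weights, by a single
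symmetric function of degree $4(g-1)$. We give a short proof which uses only
the Frobenius formula. Once this formula is centered and expanded through its
logarithm, the factor $\binom{k+1}{3}$, previously obtained from congruences
modulo primes, is visible in every term.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Characters on cycles}

\emph{How does an irreducible character of a large symmetric group, evaluated
on a fixed cycle, depend on the shape of the Young diagram?} Let $\lambda$ be a
Young diagram with $n$ boxes and let $\chi^\lambda$ be the corresponding
character of $\Sym(n)$. The question is best asked about the
\emph{normalized character}
$$ \Sigma_k^\lambda = n(n-1)\cdots(n-k+1)\,
\frac{\chi^\lambda(k,1^{n-k})}{\chi^\lambda(1^n)}, $$
which is taken to be zero if $k>n$.

\subsection{Which parameters describe the shape?}

Let $x_1,\dots,x_d$ be the contents of the boxes which can be added to
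$\lambda$, and $y_1,\dots,y_{d-1}$ the contents of those which can be removed.
Solving the equation $t=\prod_i(z-y_i)\big/\prod_i(z-x_i)$ near $z=\infty$
gives an expansion
\begin{equation}
\label{eq:z}
z = t^{-1}+\sum_{i\geq 2} R_i\, t^{i-1}.
\end{equation}
Its coefficients $R_i=R_i^\lambda$ are the \emph{free cumulants} of $\lambda$.
Biane \cite{Biane1998} discovered that $R_{k+1}^\lambda$ is the leading term of
$\Sigma^\lambda_k$ when the diagram is dilated by a large factor.

\subsection{Kerov polynomials and the Frobenius formula}

By a theorem of Kerov, whose proof appeared in \cite{Biane2003}, there is a
polynomial $K_k$, the \emph{Kerov character polynomial}, such that
$\Sigma_k^\lambda=K_k(R_2^\lambda,R_3^\lambda,\dots)$ for all $\lambda$. For
instance,
$$ K_3=R_4+R_2, \qquad K_5=R_6+15R_4+5R_2^2+8R_2. $$

From now on $R_2,R_3,\dots$ are indeterminates and all series have coefficients
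in $\Q[R_2,R_3,\dots]$. By \eqref{eq:z} we have $z^{-1}=t+O(t^3)$, so a formal
Laurent series in $t$ is also a formal Laurent series in $z^{-1}$, and
conversely. In particular we may define
$$ H(z)=t^{-1}=z-R_2z^{-1}-R_3z^{-2}-\cdots. $$
We write $[x^n]Y$ for the coefficient of $x^n$ in $Y$. The existence of Kerov
polynomials was deduced from the following form of a classical formula of
Frobenius. It is the only outside result which we use.

\begin{theorem}[{\cite[Section 5]{Biane2003}; see also
\cite[Theorem 1.2]{GouldenRattan}}]
\label{theo:frobenius}
For every $k\geq 1$,
$$ K_k=-\frac1k\,[z^{-1}]\,H(z)H(z-1)\cdots H(z-k+1). $$
\end{theorem}

\subsection{Parts of fixed genus}

Give $R_i$ the degree $i$ and let $K_{k,d}$ be the homogeneous part of $K_k$ of
degree $d$. The polynomial $K_{k,k+1-2g}$ is called the part of \emph{genus}
$g$. In genus zero it is $R_{k+1}$. In higher genus the natural tool is the
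series
$$ C=\sum_{n\geq0}C_nt^n=\Big(1-\sum_{i\geq2}(i-1)R_it^i\Big)^{-1}. $$
Biane \cite{Biane2003} conjectured and \'Sniady \cite{Sniady2006} proved that
$K_{k,k-1}=\frac14\binom{k+1}{3}C_{k-1}$. Goulden and Rattan
\cite{GouldenRattan} then expressed the part of any genus through $C$ and its
derivatives, and Biane \cite{Biane2006} shortened their derivation. Their
formula has a denominator $k$ and does not display the factor $\binom{k+1}{3}$.

\subsection{The main result: two conjectures of Lassalle}

For a partition $\mu$ let $|\mu|$ be its size, $l(\mu)$ its length and
$m_i(\mu)$ the multiplicity of $i$ among its parts. Put $\cR_1=0$,
$\cR_i=(i-1)R_i$ for $i\geq2$, and
$$ \cR_\mu=\prod_{i\geq1}\frac{\cR_i^{m_i(\mu)}}{m_i(\mu)!},\qquad
Q_i=\sum_{|\mu|=i}\big(l(\mu)-1\big)!\,\cR_\mu,\qquad
\cQ_\mu=\prod_{i\geq1}\frac{Q_i^{m_i(\mu)}}{m_i(\mu)!}. $$
Symmetric functions have rational coefficients and need not be homogeneous;
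$f(\mu)$ stands for $f(\mu_1,\mu_2,\dots)$. Our aim is a new proof of the
following theorem, which settled Conjectures 1 and 6 of Lassalle
\cite{Lassalle}.

\begin{theorem}[Do\l\k{e}ga and \'Sniady \cite{DolegaSniady}]
\label{theo:main}
For every $g\geq1$ there are symmetric functions $f_g$ and $h_g$ of degree at
most $4(g-1)$, independent of $k$, such that for all $k\geq1$
\begin{align}
\label{eq:R}
K_{k,k+1-2g}&=\binom{k+1}{3}\sum_{|\mu|=k+1-2g}
\big(l(\mu)+2g-2\big)!\ f_g(\mu)\ \cR_\mu\\
\label{eq:Q}
&=\binom{k+1}{3}\sum_{|\mu|=k+1-2g}(2g-1)^{l(\mu)}\ h_g(\mu)\ \cQ_\mu.
\end{align}
\end{theorem}

We also check, in Section \ref{sec:sharp}, that both degrees are exactly
$4(g-1)$. Lassalle's further conjectures on the positivity of $f_g$ and $h_g$
are not addressed here.

The proof in \cite{DolegaSniady}, the only earlier one we know of, starts from
the Goulden--Rattan formula and obtains expansions of $k\,K_{k,k+1-2g}$ with
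symmetric functions of degree at most $4g$. The hard part is to divide these
functions by $k^2(k-1)(k+1)$. This is achieved by a lemma which turns
congruences modulo infinitely many primes $p$ into divisibility of symmetric
functions, together with three congruences, for $K_p$, $K_{p-1}$ and $K_{p+1}$.
These rest, respectively, on the combinatorial interpretation of Kerov
polynomials \cite{DFS}, on the pushing partitions of \cite{Sniady2006}, and on
a computation with Boolean cumulants in characteristic $p$. None of these tools
is needed below, and neither is the Goulden--Rattan formula.

\subsection{Plan of the proof}

Let $D=t\frac{d}{dt}$ and let $V_{m,d}$ be the $\Q$-linear span of the products
$$ (D^{a_1}C)\cdots(D^{a_m}C),\qquad a_i\geq0,\quad a_1+\cdots+a_m\leq d, $$
with $V_{0,d}=\Q$. The heart of the matter is the following statement.

\begin{proposition}
\label{prop:main}
For every $g\geq1$ there is a series $W_g\in V_{2g-1,\,4g-4}$ such that for all
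$k\geq1$
$$ K_{k,k+1-2g}=\binom{k+1}{3}\,[t^{k+1-2g}]\,W_g. $$
\end{proposition}

To prove it we shift $z$ in Theorem \ref{theo:frobenius} so that the $k$
arguments of $H$ lie symmetrically around $z$, and we apply Taylor's formula to
$\log H$ instead of $H$ (Section \ref{sec:centered}). The coefficients are then
the even power sums of the numbers $-\frac{k-1}2,\dots,\frac{k-1}2$, and
\emph{each of these sums is a polynomial divisible by $k^3-k$}. A term with at
least two such sums thus has a spare factor $k$, which cancels the denominator.
The term with only one gets this factor from a derivative (Section
\ref{sec:divisibility}). Theorem \ref{theo:main} follows by the chain rule, in
the form of a lemma whose proof is left to Section \ref{sec:technical}.

Several ingredients are borrowed. The use of Taylor's formula followed by a
change of variable in the residue is Biane's \cite{Biane2006}. The series $L_n$
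below are the analogues for $\log H$ of the series $P_n$ of Goulden and Rattan,
who also treated the term with a single factor separately
\cite[Theorem 2.2]{GouldenRattan}. Counting the factors $C$ and the derivatives
$D$ is the bookkeeping of \cite{DolegaSniady}. Centered products written as
exponentials are familiar in Hurwitz theory, see for example
\cite[Section 3.1]{BDKS}. Our contribution is the observation that this way of
writing the Frobenius formula removes the divisibility problem.

\section{Centered form of the Frobenius formula}
\label{sec:centered}

\subsection{Power series $L_n$}

The definition of $V_{m,d}$ and the Leibniz rule show that
\begin{equation}
\label{eq:rules}
V_{m,d}\cdot V_{m',d'}\subseteq V_{m+m',\,d+d'},\qquad
q(D)\,V_{m,d}\subseteq V_{m,\,d+\deg q}
\end{equation}
for any nonzero polynomial $q$ over $\Q$. Moreover, for $Y\in V_{m,d}$ the
coefficient $[t^n]Y$ is homogeneous of degree $n$, since this is so for $C$.
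Define
\begin{equation}
\label{eq:L}
L_1=C,\qquad L_{n+1}=-C\,(D+n)L_n.
\end{equation}
By \eqref{eq:rules} and induction,
\begin{equation}
\label{eq:L-degree}
L_n/C\in V_{n-1,\,n-1},\qquad L_n\in V_{n,\,n-1}.
\end{equation}

\begin{lemma}
\label{lem:change}
\
\begin{enumerate}[label=(\alph*)]
\item \label{change:a} $\frac{d^n}{dz^n}\log H=t^nL_n$ for every $n\geq1$.
\item \label{change:b} $[z^{-1}]\,Y=[t^1]\,(Y/C)$ for every Laurent series $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:z} we get $\frac{dz}{dt}=-\frac{1}{t^2C}$, that is
$\frac{d}{dz}=-tCD$. Hence $\frac{d}{dz}\log H=-\frac{d}{dz}\log t=tC$ and
$\frac{d}{dz}(t^nL_n)=-t^{n+1}C(D+n)L_n$, which proves \ref{change:a}.

For \ref{change:b} it suffices to take $Y=t^nC=-t^{n-2}\frac{dt}{dz}$. If
$n\neq1$, this is the derivative in $z$ of a Laurent series, so $[z^{-1}]Y=0$.
If $n=1$, then $Y=z^{-1}+O(z^{-2})$.
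\end{proof}

\subsection{Expansion of the product}

For $k,r\geq1$ put
$$ A_k=\Big\{-\frac{k-1}{2},-\frac{k-3}{2},\dots,\frac{k-1}{2}\Big\},\qquad
s_r(k)=\sum_{a\in A_k}\frac{a^{2r}}{(2r)!}. $$

\begin{proposition}
\label{prop:centered}
For all $k,g\geq1$,
\begin{equation}
\label{eq:centered}
K_{k,k+1-2g}=-\sum_{(r_1,\dots,r_j)}
\frac{s_{r_1}(k)\cdots s_{r_j}(k)}{j!\;k}\
[t^{k+1-2g}]\,\frac{L_{2r_1}\cdots L_{2r_j}}{C},
\end{equation}
where the sum is over all sequences of positive integers with
$r_1+\cdots+r_j=g$.
\end{proposition}

\begin{proof}
The substitution $z\mapsto z+\frac{k-1}{2}$ does not change the coefficient of
$z^{-1}$, so the product in Theorem \ref{theo:frobenius} may be replaced by
$\prod_{a\in A_k}H(z+a)$. Taylor's formula and Lemma
\ref{lem:change}\ref{change:a} give the identity of formal power series
$$ \log\frac{H(z+a)}{H(z)}=\sum_{n\geq1}\frac{a^n}{n!}\,t^nL_n. $$
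When we sum over $a\in A_k$, the terms with odd $n$ cancel. Since $H(z)=t^{-1}$,
we get
$$ \prod_{a\in A_k}H(z+a)=t^{-k}\exp\Big(\sum_{r\geq1}s_r(k)\,t^{2r}L_{2r}\Big), $$
and by Lemma \ref{lem:change}\ref{change:b}
$$ K_k=-\frac1k\,[t^{k+1}]\ \frac1C\,
\exp\Big(\sum_{r\geq1}s_r(k)\,t^{2r}L_{2r}\Big). $$
Expand the exponential. Its constant term contributes $R_{k+1}$. The term
indexed by $(r_1,\dots,r_j)$ contributes the summand of \eqref{eq:centered}
with $g=r_1+\cdots+r_j$, which is homogeneous of degree $k+1-2g$.
\end{proof}

\section{Divisibility and the proof of the main result}
\label{sec:divisibility}

\subsection{Divisibility of the power sums}

\begin{lemma}
\label{lem:s}
For $r\geq1$, the function $s_r(k)$ is a polynomial in $k$ over $\Q$ of degree
$2r+1$, divisible by $k^3-k$.
\end{lemma}

\begin{proof}
Summing a geometric progression, we find
$$ s_r(k)=[x^{2r}]\sum_{a\in A_k}e^{ax}
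=[x^{2r}]\,\frac{\sinh(kx/2)}{\sinh(x/2)}. $$
The right-hand side is a polynomial in $k$ with leading term
$\frac{k^{2r+1}}{4^r(2r+1)!}$. It vanishes at $k=0,1,-1$, because for these
values the quotient does not depend on $x$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

\begin{proof}
Fix $g$ and write $N=k+1-2g$. For any series $Y$ and any polynomial $q$,
\begin{equation}
\label{eq:absorb}
q(k)\,[t^N]\,Y=[t^N]\,q(D+2g-1)\,Y.
\end{equation}
We claim that each summand of \eqref{eq:centered} equals
$\binom{k+1}{3}\,q(k)\,[t^N]\,Y$ for a polynomial $q$ over $\Q$ and a series
$Y\in V_{2g-1,\,d}$, both independent of $k$, with $\deg q+d=4g-4$.

\emph{The summand with $j=1$.} By \eqref{eq:L} and \eqref{eq:absorb} it equals
\begin{equation}
\label{eq:single}
\frac{s_g(k)}{k}\,[t^N]\,(D+2g-1)L_{2g-1}=s_g(k)\,[t^N]\,L_{2g-1}.
\end{equation}
By Lemma \ref{lem:s}, $s_g(k)/\binom{k+1}{3}$ is a polynomial of degree $2g-2$,
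and by \eqref{eq:L-degree} we have $L_{2g-1}\in V_{2g-1,\,2g-2}$.

\emph{The summands with $j\geq2$.} By Lemma \ref{lem:s} the product
$s_{r_1}(k)\cdots s_{r_j}(k)$ has degree $2g+j$ and is divisible by
$(k^3-k)^2$. Its quotient by $k\binom{k+1}{3}$ is therefore a polynomial of
degree $2g+j-4$. By \eqref{eq:rules} and \eqref{eq:L-degree} we have
$(L_{2r_1}/C)\,L_{2r_2}\cdots L_{2r_j}\in V_{2g-1,\,2g-j}$.

The claim is proved. Let $W_g$ be the sum of the corresponding series
$q(D+2g-1)Y$. It belongs to $V_{2g-1,\,4g-4}$ by \eqref{eq:rules}, and it has
the required coefficients by \eqref{eq:absorb}.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

It remains to pass from $C$ to $\cR_\mu$ and $\cQ_\mu$. The next lemma, proved
in Section \ref{sec:chain}, does this. Lassalle
\cite[Sections 6 and 7]{Lassalle} worked out cases with $m=3$ and $d\leq2$, and
a statement of the same kind is proved in \cite[Section 2]{DolegaSniady} by
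means of binomial identities.

\begin{lemma}
\label{lem:chain}
If $m\geq1$ and $W\in V_{m,d}$, then there are symmetric functions $f$ and $h$
of degree at most $d$ such that
$$ W=\sum_\mu t^{|\mu|}\,\big(l(\mu)+m-1\big)!\ f(\mu)\ \cR_\mu
=\sum_\mu t^{|\mu|}\,m^{l(\mu)}\ h(\mu)\ \cQ_\mu. $$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Apply Lemma \ref{lem:chain}, with $m=2g-1$ and $d=4g-4$, to the series $W_g$ of
Proposition \ref{prop:main}, and take the coefficient of $t^{k+1-2g}$.
\end{proof}

\subsection{Examples}

The proof is effective. Since $s_1(k)=\frac{k^3-k}{24}$, formula
\eqref{eq:single} gives $K_{k,k-1}=\frac14\binom{k+1}{3}C_{k-1}$ at once. Since
$s_2(k)=\frac{(k^3-k)(3k^2-7)}{5760}$, in genus two we get
$$ K_{k,k-3}=\binom{k+1}{3}\,[t^{k-3}]
\left(\frac{3k^2-7}{960}\,L_3-\frac{k^2-1}{192}\,\frac{L_2^2}{C}\right). $$
In terms of the power-sum symmetric functions $p_i$, the proof of Lemma
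\ref{lem:chain} turns this into
\begin{align*}
5760\,f_2&=p_1^4+8p_1^3+20p_1^2+18p_1+(2p_1^2+12p_1+15)\,p_2,\\
8640\,h_2&=p_1^4+12p_1^3+45p_1^2+54p_1+(8p_1^2+48p_1+60)\,p_2,
\end{align*}
in agreement with \cite[Sections 3 and 6]{Lassalle}.

\section{Auxiliary computations}
\label{sec:technical}

\subsection{Proof of Lemma \ref{lem:chain}}
\label{sec:chain}

\begin{proof}
We treat the two expansions together. Let $X=\sum_{i\geq1}X_it^i$ and
$X_\mu=\prod_iX_i^{m_i(\mu)}/m_i(\mu)!$, where either
\begin{itemize}
\item $X_i=\cR_i$ and $\varepsilon=1$, in which case $C=(1-X)^{-1}$, or
\item $X_i=Q_i$ and $\varepsilon=0$, in which case $C=e^X$.
\end{itemize}
The last equality holds because the definition of $Q_i$ says that
$\sum_iQ_it^i=\sum_{l\geq1}\frac1l\big(\sum_i\cR_it^i\big)^l=\log C$.

In both cases $DC=C^{1+\varepsilon}DX$. By induction on $a$, the series $D^aC$
is a $\Q$-linear combination of products
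$C^{1+\varepsilon r}(D^{b_1}X)\cdots(D^{b_r}X)$ with $r\geq0$, $b_i\geq1$ and
$b_1+\cdots+b_r=a$. We may therefore assume that
$$ W=C^{m+\varepsilon r}\,(D^{b_1}X)\cdots(D^{b_r}X),\qquad
b_i\geq1,\quad b_1+\cdots+b_r\leq d. $$
Let $M=\sum x_{i_1}^{b_1}\cdots x_{i_r}^{b_r}$, summed over all $r$-tuples of
distinct indices. This is a symmetric function of degree at most $d$, and
$M(\mu)=0$ if $l(\mu)<r$. For $l\geq r$ we have
\begin{equation}
\label{eq:marked}
\frac{X^{l-r}}{(l-r)!}\,(D^{b_1}X)\cdots(D^{b_r}X)
=\sum_{l(\mu)=l}t^{|\mu|}\,M(\mu)\,X_\mu.
\end{equation}
Indeed, the left-hand side is
$$ \frac{1}{(l-r)!}\sum_{n_1,\dots,n_l\geq1}n_1^{b_1}\cdots n_r^{b_r}\,
X_{n_1}\cdots X_{n_l}\,t^{n_1+\cdots+n_l}. $$
As $\sigma$ runs over $\Sym(l)$, the sequence
$(\mu_{\sigma(1)},\dots,\mu_{\sigma(l)})$ visits each rearrangement of $\mu$
exactly $\prod_im_i(\mu)!$ times, and
$\sum_\sigma\mu_{\sigma(1)}^{b_1}\cdots\mu_{\sigma(r)}^{b_r}=(l-r)!\,M(\mu)$.

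Finally, the factor $C^{m+\varepsilon r}$ equals, in the two cases,
$$ (1-X)^{-m-r}=\sum_{l\geq r}\frac{(l+m-1)!}{(r+m-1)!}\,\frac{X^{l-r}}{(l-r)!},
\qquad
e^{mX}=\sum_{l\geq r}\frac{m^l}{m^r}\,\frac{X^{l-r}}{(l-r)!}. $$
By \eqref{eq:marked} we can take $f=M/(r+m-1)!$ in the first case and
$h=M/m^r$ in the second.
\end{proof}

\subsection{The degree bound is attained}
\label{sec:sharp}

\begin{proposition}
Any symmetric functions $f_g$ and $h_g$ which satisfy \eqref{eq:R} and
\eqref{eq:Q} for all $k$ have degree at least $4(g-1)$.
\end{proposition}

\begin{proof}
Let $N=k+1-2g\geq2$. Only $\mu=(N)$ contributes to the term of $K_{k,N}$ which
is linear in $R_N$. So if $f_g$ or $h_g$ had smaller degree, the coefficient of
$\cR_N$ in $K_{k,N}$ would be $O(k^{4g-2})$ as $k\to\infty$.

We compute this coefficient by setting $R_i=0$ for $i\neq N$ and working modulo
$R_N^2$. Then $C=1+\cR_Nt^N$, and \eqref{eq:L} gives
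$$ L_n=(-1)^{n-1}\big((n-1)!+u_n\cR_Nt^N\big),\qquad
u_1=1,\quad u_{n+1}=(N+n)u_n+n!, $$
so that $u_n$ is a monic polynomial in $k$ of degree $n-1$. The summand
\eqref{eq:single} contributes $s_g(k)\,u_{2g-1}$, of degree exactly $4g-1$. In a
summand of \eqref{eq:centered} with $j\geq2$ all $r_i\leq g-j+1$, so it
contributes a polynomial of degree at most
$$ (2g+j-1)+\big(2(g-j+1)-1\big)=4g-j\leq4g-2. $$
The coefficient is thus a polynomial in $k$ of degree $4g-1$, a contradiction.
\end{proof}

\end{document}
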